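# Failure of Sobolev regularity for $\bar\partial$ on pseudoconvex domains in complex projective spaces of dimension $\geq 4$

Claude

*Autonomous unpublished manuscript*

The object of this paper is the following example.

MAIN THEOREM. *Let $n\ge 4$ and $m\ge 2$ be integers. There exist a pseudoconvex domain $\Omega\subset\mathbf P_n$ with $C^m$ boundary and a $\bar\partial$-closed $(0,1)$-form $\theta$, of class $C^\infty$ on a neighborhood of $\overline\Omega$, such that $\bar\partial u=\theta$ has no solution in $W^1(\Omega)$ and no bounded solution on $\Omega$.*

*The boundary of $\Omega$ contains a nonempty compact set laminated by Riemann surfaces. In particular, no neighborhood of $\partial\Omega$ carries a strictly plurisubharmonic function.*

Here $W^1(\Omega)$ is the space of $L^2$ functions with $L^2$ first derivatives.

On a smoothly bounded pseudoconvex domain in $\mathbf C^n$, Kohn [K] solved the $\bar\partial$-equation in every Sobolev space. Harrington [H] showed that a $C^m$ boundary suffices for $W^s$ with $0\le s<m-\frac12$, so a $C^2$ boundary suffices for $W^1$. It is a long-standing question whether such theorems hold in $\mathbf P_n$, even for $W^1$ (see [C-S-W], [F-S], and [Sib] for the related question on strictly plurisubharmonic functions near the boundary). A pseudoconvex domain in $\mathbf P_n$ is Stein [T]. If its boundary is $C^2$, the equation is solvable in $W^s$ for small $s>0$ depending on the domain [O-S1], [B-C], [C-S-W]. The Main Theorem answers the $W^1$ question negatively for every finite order of smoothness of the boundary.

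The negative results known to us are of a different kind. On worm domains [Ba], [Chr] the canonical solution is irregular, but regular solutions exist. The Hartogs triangles of [L-S] do not have Lipschitz boundary. The smooth examples of [Ch-S] lie in manifolds other than $\mathbf P_n$.

We do not obtain a single example with $C^\infty$ boundary, and we do not treat $n\le3$. For $C^\infty$ boundaries the Main Theorem does exclude any estimate whose constant is controlled by finitely many derivatives of the boundary.

COROLLARY. *For $n\ge4$ and $m\ge2$ there are strictly pseudoconvex domains $\Omega_\mu\subset\Omega$ with $C^\infty$ boundaries converging to $\partial\Omega$ in the $C^m$ topology, such that the least $W^1(\Omega_\mu)$ norm of a solution of $\bar\partial u=\theta$ tends to infinity.*

The idea comes from Siu's proof [Siu] that $\mathbf P_n$, $n\ge3$, contains no smooth Levi-flat hypersurface. He observed that the complex normal bundle of a real hypersurface is trivial, and yet is positive along the complex leaves in the hypersurface. A regular solution of one $\bar\partial$-equation turns these two properties into a violation of the maximum principle. We run this argument backwards. We build a compact lamination $M\subset\mathbf P_n$ and a flat line bundle $L$ which is positive along the leaves. We then build a pseudoconvex hypersurface through $M$ whose complex normal bundle along $M$ is $L$. Regularity must then fail.

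There are two difficulties. The first is to close up the hypersurface while keeping it pseudoconvex. The domain will be a thin tube tangent to $M$, and its defining function uses sections which are holomorphic along $M$ only to finite order. The second is that the maximum principle forces no more than logarithmic growth of a solution, which $W^1$ tolerates. We replace it by a pairing with a rapidly decreasing holomorphic $1$-form on a leaf.

The following rough count explains our constants. The lamination lies in a complex surface, in which the leaves have a normal bundle $N$. The surface has normal bundle $N^e\oplus N^e$ in $\mathbf P_4$, and $L$ is close to $N^a$. The sections we need are holomorphic to order about $a-e$, and the tube can absorb the resulting error if $2(a-e)$ exceeds a fixed fraction, less than $1$, of $a$. The $1$-form decreases at the rate $3e-a$, while a $W^1$ solution grows at the rate $a/2$. Both requirements are met when $e$ is large and $a$ is slightly less than $2e$.

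Several ingredients are borrowed. Flat $\mathbf P_1$-bundles as a source of leafwise positive normal bundles appear in [D-O] and [Br]. Sections of finite transversal smoothness, by Poincaré series or by $L^2$ methods, go back to [G], [O-S2], [De]. Laminations embedded in projective spaces are constructed in [F-S-W].

*Notation.* We write $F\lesssim G$ for $F\le CG$, and $F\asymp G$ if also $G\lesssim F$. For a tangent vector $\xi$ of type $(1,0)$ we abbreviate $\partial\bar\partial F(\xi,\bar\xi)$ to $HF$, and $\partial F(\xi)$, $dz(\xi)$ to $\partial F$, $dz$. Inequalities between such expressions are meant for all $\xi$. A *weight* of a line bundle is the system of local functions $-\log|\text{frame}|$ of a smooth Hermitian metric.

## 1. The lamination defined by a Schottky group

Let $\Gamma\subset \mathrm{PSL}(2,\mathbf R)$ be a Schottky group whose two generators pair four disjoint closed discs in $\mathbf C$ with real centers. Its limit set $\Lambda\subset\mathbf R$ is a Cantor set of length zero. Let $O=\mathbf P_1-\Lambda$. Then $C=O/\Gamma$ is a compact Riemann surface of genus $2$, and the closed exterior $F$ of the four discs is a fundamental domain. Let $|\gamma|$ be the word length and let $\delta_\gamma=\|\gamma\|^{-2}$. We use the following standard facts.

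(1.0.1) The spherical derivative of $\gamma$ is everywhere at most $\delta_\gamma^{-1}$. For $z$ in a compact subset of $O$, this derivative and the spherical distance from $\gamma z$ to $\Lambda$ are both $\asymp\delta_\gamma$.

(1.0.2) One has $\sum\delta_\gamma^2<\infty$ and $\delta_\gamma\lesssim e^{-c|\gamma|}$ for some $c>0$. If $\gamma_1$ is a final segment of the reduced word $\gamma$, then $\delta_\gamma\lesssim\delta_{\gamma_1}$.

Let $\lambda|dz|$ be the metric of curvature $-1$ on $O$, and use it to measure differentials. If $h$ is a meromorphic $q$-differential on $\mathbf P_1$ whose poles are simple and lie in $\Lambda$, then

(1.0.3) $$|h|\lesssim\delta_\gamma^{\,q-1}\quad\text{on }\gamma F .$$

An example without zeros is $dz^q/\prod_{\mu=1}^{2q}(z-p_\mu)$, with distinct $p_\mu\in\Lambda$.

LEMMA 1.1 (Poincaré series without common zeros). *Let $j\ge4$. For every sufficiently large multiple $q$ of $j$ there are holomorphic $q$-differentials $h_1,h_2$ on $O$, with $|h_\nu|\lesssim\delta_\gamma^{\,q-q/j}$ on $\gamma F$, such that the series $\sum_\gamma\gamma^*h_1$ and $\sum_\gamma\gamma^*h_2$ have no common zero.*

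*Proof.* Fix $z_0\in O$ and a $j$-differential $h$ as in the example. By (1.0.3), $|h|$ attains its maximum over $\Gamma z_0$ at finitely many points. After translating $h$ we may assume that $z_0$ is one of them.

Choose a rational function $r$ with simple poles at points of $\Lambda$ which are not poles of $h$, equal to $1$ at $z_0$ and to $0$ at the other maximum points. Replace $h$ by $(1+\epsilon r)h$ with $\epsilon>0$ small. The maximum is now attained only at $z_0$. Hence, on a fixed neighborhood of $z_0$, the term $\gamma=1$ dominates the rest of $\sum\gamma^*h^{i}$ for all large $i$.

Finitely many such neighborhoods cover $F$. Take $i=q/j$ and two generic linear combinations of the corresponding differentials $h^i$. □

Let $d=d(t)$ be the Euclidean distance from $t$ to $\Lambda$, and let
$$B(t)=(\operatorname{Im}t)^2+\tfrac12\lambda(t)^{-2},\qquad B|_\Lambda=0 .$$

LEMMA 1.2. *One has $B(\gamma t)=|\gamma'(t)|^2B(t)$. Near $\Lambda$ and off $\Lambda$,*
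$$B\asymp d^2,\qquad |\nabla^\mu B|\lesssim d^{2-\mu}\ \ (\mu\ge1),\qquad B_{t\bar t}\ge\tfrac14 .$$
*In particular $|B_t|^2\le C_1B$ there, with $C_1$ depending only on $\Gamma$.*

*Proof.* Both $\operatorname{Im}t$ and $\lambda^{-1}$ are multiplied by $|\gamma'|$ under $\gamma$. Write $t=\gamma z$ with $z\in F$. Koebe's distortion theorem for $\gamma$ on a disc of fixed size around $z$, together with (1.0.1), gives $\lambda^{-1}\asymp d$ and the bounds on the derivatives. Finally $\Delta\log\lambda=\lambda^2$ gives $\Delta\lambda^{-2}\ge-2$, so that $\Delta B\ge1$. □

Let
$$S_0=\{(z,t)\in O\times\mathbf P_1: t\ne z\}/\Gamma,\qquad M_0=(O\times\Lambda)/\Gamma .$$
The surface $S_0$ is foliated by the curves $t=\text{constant}$, and $M_0$ is a compact union of leaves. Let $N$ be the normal bundle of the foliation. For $N^r$ we always use the frames $(\partial/\partial t)^r$. Since $(\gamma z-\gamma t)^2=\gamma'(z)\gamma'(t)(z-t)^2$, the map $\partial/\partial t\mapsto dz/(z-t)^2$ identifies $N$ with the pullback of $K_C$. It also shows that $K_{S_0}$ is trivial.

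*Definition* 1.3. An *admissible pair* $(S,M)$ consists of a complex surface $S$ with a finite proper holomorphic map onto a neighborhood of $M_0$, such that $t$ is locally a submersion on $S$. The set $M$ is the preimage of $M_0$. We allow ourselves to shrink $S$ around $M$.

Thus $S$ has charts $(\zeta,t)$ in which $M=\{t\in\Lambda\}$, and the pullback of $N$, again denoted by $N$, is the normal bundle of its foliation. We consider the following property, for a number $\varepsilon_0>0$.

$(*)$ There is a weight $\varphi$ of $N$ such that $e^{-\varepsilon_0\varphi}$ is strictly superharmonic on the leaves of $M$. There is also a system of smooth positive local functions $b$, with $be^{2\varphi}$ globally defined, which is strictly subharmonic on the leaves of $M$.

The first condition says that $H\varphi>\varepsilon_0|\partial\varphi|^2$ along the leaves.

LEMMA 1.4. *The pair $(S_0,M_0)$ satisfies $(*)$ for some $\varepsilon_0$, which we fix.*

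*Proof.* The weight $\varphi_0=\log\lambda(z)+2\log|z-t|$ is strictly subharmonic in $z$, and $M_0$ is compact. This gives the first condition.

The function $P=\operatorname{Im}z/|z-t|^2$ transforms like $e^{-\varphi_0}$. For real $t$ it is the imaginary part of the coordinate $1/(t-z)$, so $P^2$ is strictly subharmonic in $z$. Take $b=P^2+\epsilon e^{-2\varphi_0}$ with $\epsilon>0$ small. □

## 2. Embedding with a large normal bundle

LEMMA 2.1 (generic projection). *Let $(S,M)$ be admissible, with $S$ embedded in $\mathbf P_r$, $r\ge4$. Projection from a generic point embeds a neighborhood of $M$ in $\mathbf P_{r-1}$.*

*Proof.* The secant lines of $M$ fill a countable union of Lipschitz images of subsets of $\mathbf R^6\times\Lambda\times\Lambda$. The tangent planes of $S$ at points of $M$ fill a countable union of Lipschitz images of subsets of $\mathbf R^6\times\Lambda$. Since $\Lambda$ has length zero and $2r\ge8$, both sets have measure zero. Projection from any other point is injective on the compact set $M$ and immersive along it. □

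LEMMA 2.2 (cyclic covering). *Let $(S,M)$ be admissible and satisfy $(*)$, with $S\subset\mathbf P_3$. For a generic homogeneous polynomial $Q$ of degree $\ell\ge2$, the surface*
$$S'=\{[X:X_4]\in\mathbf P_4:\ [X]\in S,\ X_4^\ell=Q(X)\}$$
*gives an admissible pair $(S',M')$ satisfying $(*)$ with the same $\varepsilon_0$. Its normal bundle is the direct sum of $\mathcal O(\ell)$ and the pullback of the normal bundle of $S$. Moreover $K_{S'}=K_S\otimes\mathcal O(\ell-1)$.*

*Proof.* At a given point, $Q=\partial Q/\partial\zeta=0$ imposes four real conditions on $Q$, and $M$ lies locally in a real three-dimensional manifold. So a generic $Q$ has only simple zeros on the leaves of $M$. Near such a zero, $(X_4,t)$ is a chart of $S'$. This gives admissibility. The statements on bundles follow from the two equations of $S'$ and adjunction.

The pullbacks of $e^{-\varepsilon_0\varphi}$ and $b$ are superharmonic and subharmonic on the leaves, and strictly so where $X_4\neq0$. The function $\varrho=|X_4|^2/|X|^2$ has positive Laplacian along the leaves at its zeros. Multiply the two pullbacks by $1-\epsilon\varrho$ and $1+\epsilon\varrho$ respectively, with $\epsilon>0$ small. □

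PROPOSITION 2.3. *For every multiple $e\ge20$ of $4$ there is an admissible pair $(S,M)$ satisfying $(*)$, with $S$ embedded in $\mathbf P_4$, such that*
$$\mathcal O(1)|_S\cong N^4,\qquad \nu\cong N^e\oplus N^e,\qquad K_{\mathcal F}\cong N^{2e-19}.$$
*Here $\nu$ is the normal bundle of $S$ and $K_{\mathcal F}$ is the cotangent bundle of the leaves.*

*Proof.* For $f\,dz^3\in H^0(C,K_C^3)$, the expression
$$\Big(f'(z)+\frac{6f(z)}{z-t}\Big)dz^4$$
is $\Gamma$-invariant. This follows from $\gamma'(z)/(\gamma z-\gamma t)=1/(z-t)+\gamma''(z)/(2\gamma'(z))$. The bundle $K_C^4$ is very ample, $K_C^3$ has no base points, and $1/(z-t)$ is a coordinate on the fibers of $S_0\to C$. So these sections of $N^4$, together with $H^0(C,K_C^4)$, embed $S_0$. By Lemma 2.1 we may assume that a neighborhood of $M_0$ lies in $\mathbf P_3$.

Apply Lemma 2.2 with $\ell=\frac e4-3$, and project again to $\mathbf P_3$. The resulting surface has canonical bundle $\mathcal O(\frac e4-4)$, hence normal bundle $\mathcal O(\frac e4)=N^e$. A second application of Lemma 2.2, with $\ell=\frac e4$, gives $S$. By adjunction $K_S=N^{2e-20}$, and $K_{\mathcal F}=K_S\otimes N$. □

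## 3. A flat line bundle and its almost holomorphic sections

We now fix the constants. Choose $0<\eta<\frac14$ with $32C_1\eta<\varepsilon_0$, and let $\sigma=\frac12+\frac\eta4$. Choose integers $j>4/\eta$ and $p\ge4$ with $\frac{n-4}{2p}\le\frac\eta8$. For $e$ as in Proposition 2.3 set
$$q=j\Big\lfloor\frac{(1-\eta)e}{j}\Big\rfloor,\quad a=e+q,\quad k=\lfloor(1-\eta)a\rfloor,\quad R=q-\frac qj-3,\quad l=3e-a-19 .$$
As $e\to\infty$,
$$\frac ae\to2-\eta,\qquad \frac ke\to(1-\eta)(2-\eta),\qquad \frac{2R}e\to2(1-\eta)\Big(1-\frac1j\Big),\qquad \frac{l-\sigma a}{e}\to\eta+\frac{\eta^2}4 .$$
We can therefore fix $e$ so large that Lemma 1.1 applies to $q$ and

(3.0.1) $$2(R-2)\ge k,\qquad \min(R,k-1)\ge\max(m,2n),\qquad \frac1k\le\frac\eta8,$$

(3.0.2) $$0<\frac{2(a-k)}k<4\eta,\qquad 3a>4e,\qquad a>8p,\qquad l\ge\sigma(a+1)+4 .$$

Let $(S,M)$ be given by Proposition 2.3.

PROPOSITION 3.1. *Near $M$ there exist a line bundle $L$ with locally constant positive transition functions, a weight $\Phi=a\varphi+\varsigma$ of $L$, and $C^R$ sections $s_1,s_2$ of $L\otimes N^{-e}$, with the following properties.*

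(1) *The $s_\nu$ have no common zero on $M$, and $\bar\partial s_\nu$ vanishes on $M$ together with its derivatives of order at most $R-1$.*

(2) *On the leaves of $M$ the functions $3\Phi-4e\varphi$, $\Phi-8p\varphi$ and $b^{a/4}e^{-\varsigma/2}$ are strictly subharmonic. Moreover $\Phi_0=\frac2k(\Phi-k\varphi)$ satisfies $H\Phi_0>8C_1|\partial\Phi_0|^2$ along the leaves.*

(3) *Over $O\times\{t_0\}$, for $t_0\in\Lambda$, the bundle $L$ has a global flat frame. With respect to it and $(\partial/\partial t)^a$, one has $e^{|\varsigma|}\lesssim\delta_\gamma^{-1}$ over $\gamma F$.*

*Proof.* We work on $S_0$ and pull back. Let $\epsilon>0$. For each of the two generators $\gamma$, choose a real locally constant function $c(\gamma,\cdot)$ near $\Lambda$ with $|c(\gamma,t)-a\log\gamma'(t)|<\epsilon$. This is possible because $\Lambda$ is totally disconnected and $\gamma'>0$ on $\Lambda$. Since $\Gamma$ is free, $c$ extends to a cocycle of germs along $\Lambda$:
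$$c(\gamma_1\gamma_2,t)=c(\gamma_1,\gamma_2t)+c(\gamma_2,t).$$
Let $L$ be the bundle whose sections satisfy $s(\gamma z,\gamma t)=e^{c(\gamma,t)}s(z,t)$. Only finitely many $\gamma$ occur in a finite atlas, so $L$ is defined near $M_0$.

Put $\tilde c=c-a\log\gamma'$. By (1.0.1) and (1.0.2) there is $\epsilon'>0$ such that every final segment of $\gamma$ maps $U_\gamma=\{d<\epsilon'\delta_\gamma\}$ into the neighborhood of $\Lambda$ where $|\tilde c|<\epsilon$ for the generators and their inverses. Hence $\tilde c(\gamma,\cdot)$ is holomorphic on $U_\gamma$, with $|\tilde c|\le\epsilon|\gamma|$. For small $\epsilon$ we have $e^{\epsilon|\gamma|}\lesssim\delta_\gamma^{-1}$.

Take a smooth compactly supported function $\varrho\geq 0$ on $O$ with $\sum\varrho(\gamma z)=1$. Then
$$\varsigma(z,t)=-\sum_\gamma\varrho(\gamma z)\operatorname{Re}\tilde c(\gamma,t)$$
is a weight of $L\otimes N^{-a}$ and satisfies (3). Its first and second derivatives along the leaves of $M$ are $O(\epsilon)$. If $\varsigma$ is replaced by $0$, the strict inequalities in (2) follow from $(*)$, (3.0.2) and $32C_1\eta<\varepsilon_0$. So (2) holds for small $\epsilon$.

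With $h_\nu$ from Lemma 1.1, consider the formal series
$$s_\nu=\sum_\gamma(\gamma^*h_\nu)(z)\,e^{-\tilde c(\gamma,t)} .$$
It transforms as a section of $K_C^q\otimes L\otimes N^{-a}=L\otimes N^{-e}$. In a chart, multiply its terms by cutoffs $\kappa_\gamma(t)$ which are supported in $U_\gamma$, equal $1$ near $\Lambda$, and satisfy $|\nabla^\mu\kappa_\gamma|\lesssim\delta_\gamma^{-\mu}$. By Cauchy's estimates the term of index $\gamma$ then has $C^R$ norm $\lesssim\delta_\gamma^{\,q-q/j-1-R}=\delta_\gamma^2$. So the series converges in $C^R$.

Along $M_0$ its $R$-jet is the sum of the jets of the holomorphic terms, and is independent of the cutoffs and of the chart. A partition of unity gives a global $C^R$ section with this jet. On $M_0$ it converges uniformly to $\sum\gamma^*h_\nu$ as $\epsilon\to0$, by dominated convergence. This proves (1) for small $\epsilon$. □

From now on $L$ is always trivialized by flat frames. The global function $Y=(\operatorname{Im}t)^2e^{-2\varphi}$ vanishes to second order on $M$, where $HY=\frac12e^{-2\varphi}|dt|^2$. Add a large multiple $CY$ to $3\Phi-4e\varphi$ and to $\Phi-8p\varphi$, and multiply $b^{a/4}e^{-\varsigma/2}$ by $1+CY$. We obtain:

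- a weight $\Phi_1$ of $L^3\otimes N^{-4e}$;
- a weight $\Phi_2$ of $L\otimes N^{-8p}$;
- a positive $g$ which transforms like $e^{-\Phi}$.

The functions $\Phi_1$, $\Phi_2$ and $\sqrt g$ are *strictly plurisubharmonic on $S$ near $M$*. Finally let
$$\chi=B^{k/2}e^{\Phi-k\varphi}=(Be^{\Phi_0})^{k/2}.$$
By Lemma 1.2, $\chi$ transforms like $e^\Phi$, is of class $C^{k-1}$, and satisfies $\chi\asymp d^k$ and $|\nabla^\mu\chi|\lesssim d^{k-\mu}$ for $\mu<k$.

## 4. The domain and its Levi form

Choose a smooth tubular neighborhood of $S$ in $\mathbf P_4$. This gives a retraction $\pi$ onto $S$ and a map $f=(f_1,f_2)$ with values in $\nu_\pi$, whose differential along $S$ is the natural projection. Functions and bundles on $S$ are extended by $\pi$. The sections $s_\nu$ define a surjection $\vartheta:\nu\to L$ near $M$. Put
$$w=\vartheta(f)=s_1f_1+s_2f_2,\qquad v=\frac{\bar s_2f_1-\bar s_1f_2}{|s_1|^2+|s_2|^2}.$$
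These are sections of $L$ and of $N^{2e}\otimes L^{-1}$.

A neighborhood of $\mathbf P_4$ in $\mathbf P_n$ is the total space of $\mathcal O(1)^{n-4}$. Let $x$ be its fiber coordinate; for $n=4$ all terms containing $x$ are absent. Extend the metric of $N^4\cong\mathcal O(1)|_S$ smoothly, and let $\|x\|$ be the resulting norm. For constants $\varepsilon_1>0$ and $A\geq1$ define
$$G=g|w|^2+\varepsilon_1|v|^2e^{\Phi_1}+\chi+\|x\|^{2p}e^{\Phi_2+8p\varphi},\qquad \rho=-\operatorname{Im}w+AG .$$
Both are $C^m$ sections of the real line bundle underlying $L$. The transition functions are positive constants, so the sign of $\rho$ and the sign of its Levi form are well defined.

We cover $M$ by finitely many holomorphic charts $(z,y,x)$ of $\mathbf P_n$, with $z=(\zeta,t)$ and $y=(y_1,y_2)$. We require that $S=\{y=0,x=0\}$ and that the $\partial/\partial y_\nu$ induce the chosen frames of $\nu$. We also require that $x$ be written in a frame extending $(\partial/\partial t)^4$, and that one of the $s_\nu$, say $s_1$, have no zero in the chart. Then
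$$\pi=z+O(|y|),\qquad f=y+O(|y|^2).$$

For $t_0\in\Lambda$ let $P_\nu(\zeta,t)$ be the Taylor polynomial of $s_\nu$ in $t-t_0$ of degree $R-1$. By Proposition 3.1(1) it is holomorphic, and

(4.0.1) $$|\nabla^\mu(s_\nu-P_\nu)|\lesssim|t-t_0|^{R-\mu}\qquad(\mu\le2).$$

The functions $w_0=P_1y_1+P_2y_2$ and $v_1=-y_2/P_1$ are holomorphic, and $(z,w_0,v_1,x)$ is a holomorphic chart, uniformly in $t_0$. Put
$$v_0=\frac{\bar P_2y_1-\bar P_1y_2}{|P_1|^2+|P_2|^2}=v_1+\frac{\bar P_2}{P_1(|P_1|^2+|P_2|^2)}\,w_0 ,$$
$$\Psi_0=\varepsilon_1|v_0|^2e^{\Phi_1(z)}+\chi(z)+|x|^{2p}e^{\Phi_2(z)},\qquad G_0=g(z)|w_0|^2+\Psi_0,\qquad\rho_0=-\operatorname{Im}w_0+AG_0 .$$
In this section all estimates are made at one point at a time. We take for $t_0$ a point of $\Lambda$ nearest to its $t$-coordinate, and keep $t_0$ fixed when differentiating. Let
$$\Xi^2=|y|^2+d^k+|x|^{2p},\qquad \mathfrak g=\Xi^2|dz|^2+|dy|^2+|x|^{2p-2}|dx|^2 .$$
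Once $\varepsilon_1$ is fixed, $G\asymp G_0\asymp\Xi^2$ near $M$.

LEMMA 4.1 (the Levi form of the model). *If $\varepsilon_1$ is small enough, there are $c,C>0$, independent of $A$, such that*
$$H\rho_0\ge cA\,\mathfrak g-CA|\partial\rho_0|^2$$
*at every point near $M$ where $Ag|\rho_0|\le\frac1{100}$.*

*Proof.* We first estimate the three terms of $\Psi_0$. A quotient $|\partial F|^2/F$ is read as $0$ at a zero of $F\geq0$. For $r\ge4$,

(4.1.1) $$H(F^r)\ge\frac34\,\frac{|\partial F^r|^2}{F^r}+rF^{r-1}HF .$$

By Lemma 1.2 and the Cauchy–Schwarz inequality,
$$H(Be^{\Phi_0})\ge e^{\Phi_0}\Big(\tfrac18|dt|^2+B\big(H\Phi_0-8C_1|\partial\Phi_0|^2\big)\Big).$$
By Proposition 3.1(2), the form multiplying $B$ is at least $c|d\zeta|^2-C|dt|^2$ near $M$. Hence $H(Be^{\Phi_0})\ge cd^2|dz|^2$ near $M$. Since $\Phi_2$ is strictly plurisubharmonic, we also have $H(|x|^2e^{\Phi_2/p})\ge c(|dx|^2+|x|^2|dz|^2)$. We apply (4.1.1) to these two functions, with $r=k/2$ and $r=p$.

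For $Q=|v_0|^2e^{\Phi_1}$, put $\omega^2=|dw_0|^2+|w_0|^2|dz|^2$. The formula for $v_0$ gives $|\bar\partial v_0|\lesssim\omega$ and $|\partial\bar\partial v_0|\lesssim\omega|dz|$. Therefore
$$HQ\ge e^{\Phi_1}\big(|\partial v_0+v_0\partial\Phi_1|^2+|v_0|^2H\Phi_1\big)-C|v_0||dz|\,\omega,$$
$$\frac{|\partial Q|^2}{Q}\le\tfrac76e^{\Phi_1}|\partial v_0+v_0\partial\Phi_1|^2+C\omega^2 .$$
It follows that $HQ\ge\frac34|\partial Q|^2/Q+c(|\partial v_0|^2+|v_0|^2|dz|^2)-C\omega^2$.

The expression $|\partial F|^2/F$ is subadditive in $F$. Adding the three estimates gives

(4.1.2) $$H\Psi_0\ge\frac34\frac{|\partial\Psi_0|^2}{\Psi_0}+c\Big(\varepsilon_1|\partial v_0|^2+(\varepsilon_1|v_0|^2+d^k+|x|^{2p})|dz|^2+|x|^{2p-2}|dx|^2\Big)-C\varepsilon_1\omega^2,$$

with $c,C$ independent of $\varepsilon_1$.

Now put $W=dw_0+w_0\,\partial\log g$ and
$$T_1^2=Ag|W|^2,\qquad T_2^2=A\frac{|\partial\Psi_0|^2}{\Psi_0},\qquad T_3^2=Ag|w_0\,\partial\log g|^2 .$$
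We have $H(g|w_0|^2)=g|W|^2+g|w_0|^2H\log g$. Since $\sqrt g$ is strictly plurisubharmonic, this gives

(4.1.3) $$H(Ag|w_0|^2)\ge T_1^2-\tfrac12T_3^2+cA|w_0|^2|dz|^2 .$$

Direct computation shows that
$$\partial\rho_0=\big(\tfrac i2+Ag\bar w_0\big)W-\tfrac i2w_0\,\partial\log g+A\,\partial\Psi_0,\qquad \big|\tfrac i2+Ag\bar w_0\big|^2=\tfrac14+Ag(\rho_0-A\Psi_0).$$
Thus $T_3\le\alpha_1T_1+\alpha_2T_2+2\sqrt{Ag}\,|\partial\rho_0|$, where $\alpha_1=2|\frac i2+Ag\bar w_0|$ and $\alpha_2=2A\sqrt{g\Psi_0}$. Since $\alpha_1^2+\alpha_2^2=1+4Ag\rho_0\le1.04$, we get
$$T_3^2\le\tfrac54(T_1^2+T_2^2)+CA|\partial\rho_0|^2 .$$

Insert this in (4.1.3) and add $A$ times (4.1.2). The remaining coefficients of $T_1^2$ and $T_2^2$ are $\frac38$ and $\frac18$. Because $A\omega^2\lesssim T_1^2+A|w_0|^2|dz|^2$, the term $C\varepsilon_1A\omega^2$ is absorbed when $\varepsilon_1$ is small. The lemma follows, since
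$$|dy|^2+|y|^2|dz|^2\asymp\omega^2+|\partial v_0|^2+|v_0|^2|dz|^2.\qquad\square$$

We fix this $\varepsilon_1$. Say that a function $E$ *has size $\kappa$* at a point if, at that point,
$$|E|\le\kappa\,\Xi^2,\qquad|\partial E|+|\bar\partial E|\le\kappa\,\Xi\sqrt{\mathfrak g},\qquad|HE|\le\kappa\,\mathfrak g .$$

LEMMA 4.2 (the error terms). *The function $w-w_0$ has size $O(1)$, and $G-G_0$ has size $o(1)$ as $\Xi\to0$.*

*Proof.* The function $w-w_0$ is the sum of $\sum(s_\nu-P_\nu)(z)y_\nu$ and of quadratic monomials in $y,\bar y$ with $C^2$ coefficients. The monomials have size $O(1)$. So does the first sum, by (4.0.1) and the inequality $d^{R-2}\le d^{k/2}\le\Xi$.

The first two terms of $G$ differ from those of $G_0$ by cubic monomials in $y,\bar y$ with $C^2$ coefficients, and by quadratic monomials whose coefficients are $O(d^{R-2})$ together with two derivatives. The last terms of $G$ and $G_0$ differ by $|x|^{2p}$ times a smooth function of $(z,y)$ vanishing for $y=0$. All these have size $o(1)$.

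It remains to treat $E=\chi(\pi)-\chi(z)$. Put $\delta=d+|y|$. For $\mu\le2$, the derivatives of $E$ of order $\mu$ in $z$ alone are $O(\delta^{k-1-\mu}|y|)$. Its first and second derivatives involving $y$ are $O(\delta^{k-2})$. Since $k\ge8$, we have $\delta^{k-3}=o(\Xi)$, so $E$ has size $o(1)$. □

PROPOSITION 4.3. *For almost every sufficiently large $A$, the set $\Omega_A=\{\rho<0\}$ has a compact $C^m$ pseudoconvex boundary containing $M$. As $A\to\infty$, the sets $\overline\Omega_A$ shrink to $M$.*

*Proof.* On $\{\rho\le0\}$ we have $A\Xi^2\lesssim AG\le|w|\lesssim\Xi$, so $\Xi\lesssim1/A$. This gives compactness and the last statement.

On $M$ we have $\rho=0$ and $d\rho=-d\operatorname{Im}w\ne0$. Off $M$, the set $\{\rho=0\}$ is the level set $\operatorname{Im}w/G=A$ of a globally defined function of class $C^{2n}$. By Sard's theorem it is regular for almost every $A$.

By Lemma 4.2, at points of $\{\rho=0\}$ the difference $E=\rho-\rho_0$ has size $o(A)$ as $A\to\infty$. Together with $\Xi\lesssim1/A$ this yields
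$$A|\rho_0|=o(1),\qquad|\partial E|^2=o(1)\,\mathfrak g,\qquad |HE|=o(A)\,\mathfrak g .$$
On a vector with $\partial\rho=0$ we have $\partial\rho_0=-\partial E$. Lemma 4.1 then gives $H\rho\ge(cA-o(A))\,\mathfrak g\ge0$. □

## 5. Growth of solutions near the lamination

In this section $A$ is fixed, and constants may depend on it. Let $(\zeta_0,t_0)$ be a point of $M$. In the chart $(\zeta,t,w_0,v_1,x)$ associated with $t_0$, let $\Pi(\tau)$ be the polydisc with center $(\zeta_0,t_0,i\tau,0,0)$ and radii
$$c,\qquad c\tau^{1/k},\qquad c\tau,\qquad c\tau^{1/2},\qquad c\tau^{1/(2p)},$$
the last radius being used for each component of $x$.

On $\Pi(\tau)$ we have $\Xi^2\lesssim c^2\tau+\tau^2$. By (4.0.1), $|w-w_0|$ satisfies the same bound. Hence $\rho\le-(1-c)\tau+CA(c^2\tau+\tau^2)$. So for suitable small $c$ and $\tau_1$, the polydiscs $\Pi(\tau)$ with $0<\tau\le\tau_1$ lie in $\Omega_A$. Moreover the polydiscs $\Pi(\tau_1)$ lie in a fixed compact subset of $\Omega_A$.

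LEMMA 5.1. *Let $\Omega$ be a component of $\Omega_A$, and let $\theta$ be smooth and $\bar\partial$-closed near $\overline\Omega$. Suppose that $\bar\partial u=\theta$ on $\Omega$, and that $u$ is bounded or lies in $W^1(\Omega)$. Near each point of $M\cap\partial\Omega$ write $u=u_0+h$, where $u_0$ is a smooth local solution on an open subset of $\mathbf P_n$ and $h$ is holomorphic on the part of $\Omega$ in that set. Then, uniformly on the polydiscs $\frac14\Pi(\tau)$ based at points of $M\cap\partial\Omega$,*
$$\big|\partial_z^{\,\mu_1}\partial_{w_0}^{\,\mu_2}\partial_{v_1}^{\,\mu_3}h\big|\lesssim\tau^{-\sigma-\mu_1/k-\mu_2-\mu_3/2}\qquad(\mu_1+\mu_2+\mu_3\le2).$$

*Proof.* By compactness, finitely many $u_0$ suffice, after decreasing $c$ and $\tau_1$. By Cauchy's estimates it is enough to prove $|h|\lesssim\tau^{-\sigma}$ on $\frac12\Pi(\tau)$. This is clear if $u$ is bounded.

If $u\in W^1(\Omega)$, then $\partial h/\partial w_0$ is holomorphic with uniformly bounded $L^2$ norm on $\Pi(\tau)$. The mean value inequality gives, on $\frac12\Pi(\tau)$,
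$$|\partial h/\partial w_0|\lesssim\operatorname{vol}(\Pi(\tau))^{-1/2}\asymp\tau^{-\frac32-\frac1k-\frac{n-4}{2p}}\le\tau^{-1-\sigma}.$$
Adding $is$ to $w_0$ moves a point of $\frac12\Pi(\tau)$ into $\frac12\Pi(\tau+s)$. Integrate over $0\le s\le\tau_1-\tau$, and use that $h$ is uniformly bounded on the polydiscs $\Pi(\tau_1)$. □

## 6. Contradiction from Stokes' theorem

Choose $t_0\in\Lambda$ not fixed by any nontrivial element of $\Gamma$. Let $\mathcal L$ be a leaf of $M$ lying over $O\times\{t_0\}$. With the Fubini–Study metric it is complete, and its part over each $\gamma F$ has bounded area. We trivialize $L$ on $\mathcal L$ as in Proposition 3.1(3). Then $\Phi$ is a function on $\mathcal L$ with bounded gradient.

For a section $V$ of $K_{\mathcal L}\otimes\nu$ put $\|V\|=|V|e^\Phi$. The $1$-form $\vartheta(V)$ on $\mathcal L$ satisfies $|\vartheta(V)|\lesssim\|V\|$.

LEMMA 6.1. *There exist a holomorphic section $V$ of $K_{\mathcal L}\otimes\nu$ and a closed $C^\infty$ $1$-form $\beta$ on a neighborhood of $M$ in $S$ such that, with $\alpha=\vartheta(V)$,*
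$$\int_{\mathcal L}\|V\|\,(1+e^{\sigma\Phi})<\infty\qquad\text{and}\qquad\int_{\mathcal L}\beta\wedge\alpha\ne0 .$$

*Proof.* One of the $s_\nu$ is not identically zero on $\mathcal L$. We take $V$ in the corresponding summand $K_{\mathcal F}\otimes N^e\cong N^{l}\otimes N^a$, namely
$$V=h_*\otimes(\partial/\partial t)^a,\qquad h_*=dz^l\Big/\prod_{\mu=1}^{2l}(z-p_\mu),$$
with distinct $p_\mu\in\Lambda$. Over $\gamma F$ we have $\|V\|\asymp|h_*|e^{\varsigma}\lesssim\delta_\gamma^{\,l-2}$, by (1.0.3) and Proposition 3.1(3). The formula for $\varphi_0$ gives $e^\varphi\lesssim\delta_\gamma^{-1}$ there, so $e^\Phi\lesssim\delta_\gamma^{-a-1}$. The first assertion now follows from (3.0.2) and (1.0.2).

The form $\alpha$ is holomorphic, nonzero, bounded and integrable. It is not exact. Indeed, suppose $\alpha=d\psi$. Then $\psi$ grows at most linearly in the distance from a base point. Let $\kappa_r$ equal $1$ on the ball of radius $r$ and $0$ outside the ball of radius $2r$, with $|d\kappa_r|\lesssim1/r$. Then
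$$\int\kappa_r\,\alpha\wedge\bar\alpha=-\int\psi\,d\kappa_r\wedge\bar\alpha\longrightarrow0 ,$$
which is absurd.

So there is an embedded compact annulus $\mathcal A\subset\mathcal L$ on which $\alpha$ has a nonzero period. Near $\mathcal A$ the function $t$ is single-valued, so $\mathcal A$ extends to a smooth product $\mathcal A\times\Delta\subset S$ with second projection $t$. Let $\varrho$ be a smooth function on $\mathcal A$, equal to $0$ near one boundary circle and to $1$ near the other. Let $0\le\kappa(t)\le1$ be smooth, compactly supported in $\Delta$, locally constant near $\Lambda$, and equal to $1$ at $t_0$.

The form $\beta=\kappa\,d\varrho$, extended by zero, is closed near $M$. As the support of $\kappa$ shrinks to $t_0$, dominated convergence shows that $\int_{\mathcal L}\beta\wedge\alpha$ tends to $\int_{\mathcal A}d\varrho\wedge\alpha$. Up to sign this is the nonzero period. □

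*Proof of the Main Theorem.* Extend $\beta$ by the retraction to a closed form near $M$ in $\mathbf P_n$, and let $\theta$ be its $(0,1)$-part. Choose $A$ as in Proposition 4.3, so large that $\theta$ is defined and $\bar\partial$-closed near $\overline\Omega_A$. Let $\Omega$ be the component of $\Omega_A$ whose boundary contains $\mathcal L$.

The closure of $\mathcal L$ is a compact union of leaves in $\partial\Omega$. A strictly plurisubharmonic function near $\partial\Omega$ would attain its maximum over this set on a leaf, which is impossible.

Suppose now that $u$ is a solution as in Lemma 5.1. We shall show that $\int_{\mathcal L}\theta\wedge\alpha=0$. Since $\theta\wedge\alpha=\beta\wedge\alpha$ on $\mathcal L$, this contradicts Lemma 6.1.

*Pushing the leaf into $\Omega$.* Let $\mathbf n$ be the section of $\nu$ over $\mathcal L$ with $\vartheta(\mathbf n)=i$ and $v(\mathbf n)=0$. For $\epsilon>0$ put $\tau=\epsilon e^{-\Phi}$, so that $|\epsilon\mathbf n|\asymp\tau$. Fix a small $\tau_0>0$. On $\{\tau\le\tau_0\}\subset\mathcal L$ define a map $\iota$ into $\mathbf P_4$ by
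$$\pi\circ\iota=\mathrm{id},\qquad f\circ\iota=\epsilon\mathbf n .$$

The map $\iota$ is not holomorphic, and its failure in the direction $v$ is too large to be ignored. We correct for this by a first-order term. Let
$$Z=\epsilon(iV-\alpha\,\mathbf n),$$
a section of $K_{\mathcal L}\otimes\nu$ with $\vartheta(Z)=0$ and $|Z|\lesssim\tau\|V\|$. Choose a smooth complex-linear bundle map $\mathcal P:\pi^*\nu\to T^{1,0}\mathbf P_4$ which along $S$ is a right inverse of the projection onto $\nu$. Define a $(1,0)$-form on $\{\tau\le\tau_0\}$ by
$$\Upsilon=u(\iota)\,\alpha+(\partial u)_\iota(\mathcal PZ).$$
We claim that

(6.1.1) $$|\Upsilon|\lesssim\tau^{-\sigma}\|V\|,\qquad|d\Upsilon-\theta\wedge\alpha|\lesssim\tau^{1-\sigma-1/k}\|V\|,$$

with constants independent of $\epsilon$.

*Proof of the claim.* Work over one plaque of $\mathcal L$, in the chart $(z,w_0,v_1)$ associated with its $t$-coordinate. On the plaque $P_\nu=s_\nu$. In the flat frame of the chart, $\vartheta(\epsilon\mathbf n)=i\tau'$ with a constant $\tau'\asymp\tau$. Regard $v_1$ also as a linear form on $\nu$. Then the components of $\iota$ and $\mathcal PZ$ are
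$$\iota=\big(z+O(\tau),\ i\tau'+O(\tau^2),\ v_1(\epsilon\mathbf n)+O(\tau^2)\big),$$
$$\mathcal PZ=\big(O(\tau\|V\|),\ O(\tau^2\|V\|),\ v_1(Z)+O(\tau^2\|V\|)\big).$$
Each remainder obeys the same bound after differentiation in $\bar\zeta$. Indeed, it is a smooth function of the base point and of $\epsilon\mathbf n$, vanishing to the indicated order, multiplied in the second line by a holomorphic component of $V$.

In particular $\iota$ lies in $\frac14\Pi(\tau')\subset\Omega$ when $\tau_0$ is small. Lemma 5.1 then gives the first inequality of (6.1.1).

Write $u=u_0+h$. Since $u_0$ is smooth, its contribution to $d\Upsilon$ is $\theta\wedge\alpha+O(\tau\|V\|)$. We identify $1$-forms on the plaque with their coefficients. Since $h$ and $\alpha$ are holomorphic, the contribution of $h$ has coefficient

(6.1.2) $$dh_\iota\big(\alpha\,\iota_{\bar\zeta}+(\mathcal PZ)_{\bar\zeta}\big)+d^2h_\iota\big(\iota_{\bar\zeta},\mathcal PZ\big).$$

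The sum $\alpha\,v_1(\epsilon\mathbf n)+v_1(Z)=v_1(i\epsilon V)$ is holomorphic. Hence the vector in the first term of (6.1.2) has components
$$\big(O(\tau),\,O(\tau^2),\,O(\tau^2)\big)\,\|V\| .$$
By Lemma 5.1 that term is $O(\tau^{1-\sigma-1/k}\|V\|)$. In the second term both vectors have components $(O(\tau),O(\tau^2),O(\tau))$, the second one with a factor $\|V\|$. By Lemma 5.1 that term is $O(\tau^{1-\sigma}\|V\|)$. This proves (6.1.1).

*Conclusion.* Let $\kappa$ be a smooth function on $\mathbf R$, equal to $1$ on $[0,\tau_0/2]$ and to $0$ on $[\tau_0,\infty)$. For fixed $\epsilon$, the form $\kappa(\tau)\Upsilon$ and its differential are integrable on $\mathcal L$, by (6.1.1) and Lemma 6.1. Since $\mathcal L$ is complete, $\int_{\mathcal L}d(\kappa(\tau)\Upsilon)=0$. Therefore
$$\Big|\int_{\mathcal L}\kappa(\tau)\,\theta\wedge\alpha\Big|\lesssim\int_{\{\tau\le\tau_0\}}\tau^{1-\sigma-1/k}\|V\|+\int_{\{\tau_0/2\le\tau\le\tau_0\}}\|V\| .$$
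As $\epsilon\to0$, the function $\tau$ tends to $0$ pointwise. Since $1-\sigma-\frac1k>0$ and $\|V\|$ is integrable, dominated convergence gives $\int_{\mathcal L}\theta\wedge\alpha=0$. This is the desired contradiction. □

*Proof of the Corollary.* The Fubini–Study distance $\delta$ to $\partial\Omega$ is $C^m$ near $\partial\Omega$, and $-\log\delta$ is strictly plurisubharmonic there [T]. So the domains $\{\delta>1/\mu\}\subset\Omega$ are strictly pseudoconvex for large $\mu$, and their boundaries converge to $\partial\Omega$ in $C^m$. Sufficiently close $C^\infty$ approximations $\Omega_\mu$ of them have the same properties. If a subsequence carried solutions with bounded $W^1$ norms, a weak limit on compact subsets would be a solution in $W^1(\Omega)$. □

## 7. Remarks on $C^\infty$ boundaries and on dimension three

The finite order of smoothness enters in two places. The sections $s_\nu$ are only of class $C^R$, because the terms of the series in Proposition 3.1 decrease at a fixed rate while their domains of holomorphy shrink. The function $\chi$ vanishes on $M$ only to the order $k$, because it must dominate the error $\bar\partial s_\nu$. Both $R$ and $k$ grow with $e$, but changing $e$ changes the lamination, and we have no way of passing to a limit. Whether Kohn's theorem holds for every pseudoconvex domain in $\mathbf P_n$ with $C^\infty$ boundary is not decided here.

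The hypothesis $n\ge4$ is used to have a normal bundle $\nu$ of rank two. This allows $L$ to be a quotient of $\nu$ whose degree exceeds that of each summand, and the difference $a-e$ is the source of the smoothness of $\vartheta$. For a surface in $\mathbf P_3$ the map $\vartheta$ would have to be an isomorphism, and a different construction would be required.
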